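# A Short Proof of Subquadratic Robust Sparse Mean Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the estimation of a $k$-sparse mean $\mu\in\mathbb R^d$ from $\epsilon$-corrupted samples of $\mathcal N(\mu,\mathbf I_d)$. Pensia (2024) showed that error $O(\epsilon\sqrt{\log(1/\epsilon)})$ is attainable from $O((k/\epsilon)^{2q}\log d)$ samples in time $d^{1.62+3/q}\,\mathrm{poly}(\log d,k^q,1/\epsilon^q)$. We give a short proof of this theorem, with $1/q$ in place of $3/q$. The algorithm is one loop on the signs of the data: find a biased coordinate or a correlated pair, set it aside, and reweight the samples. Few coordinates are set aside, and they carry nearly all of $\mu$, so a standard dense estimator finishes the job.

## 1 Introduction

Sparsity makes it possible to estimate a high-dimensional mean from far fewer samples than there are coordinates. This remains true when part of the data is chosen by an adversary, as in the following model.

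**Definition 1.1 (Strong Contamination).** Draw $n$ independent samples from a distribution. An adversary who sees them all replaces up to $\lceil\epsilon n\rceil$ of them by arbitrary points. The result is an *$\epsilon$-corrupted set* of samples.

Polynomial-time robust estimators for a sparse Gaussian mean go back to [BDLS17], and [DKKPS19] made the runtime quadratic in $d$. Pensia [Pen24] obtained the first subquadratic runtime by combining outlier filtering with Valiant's correlation detection [Val15]. Much of that proof is spent making these two tools compatible. Correlation detection needs a promise that few pairs of coordinates are correlated, whereas the filter needs many weak correlations at once.

**Question 1.2.** *Can an algorithm make progress from a single weakly correlated pair?*

We show that it can, and that this removes the need to reconcile the two tools.

### 1.1 Our Results

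We prove the main theorem of [Pen24] (Theorem 1.5 there), with a slightly better exponent.

**Theorem 1.3 (Robust Sparse Mean Estimation in Subquadratic Time).** *Let $\epsilon\in(0,\epsilon_0)$ for a small absolute constant $\epsilon_0$, and let $k,q\ge1$ be integers. A randomized algorithm, given $\epsilon,k,q$ and an $\epsilon$-corrupted set of $n$ samples from $\mathcal N(\mu,\mathbf I_d)$ with $\mu$ $k$-sparse, outputs $\widehat\mu$ with the following guarantees.*

- *(Sample Complexity and Error) If $n\ge512\,(k/\epsilon)^{2q}\log d$, then $\|\widehat\mu-\mu\|_2\lesssim\epsilon\sqrt{\log(1/\epsilon)}$ with probability at least $0.9$.*
- *(Runtime) It takes time $d^{1.62+1/q}\,\mathrm{poly}(\log d,k^q,1/\epsilon^q)$.*

We use three outside results: Hoeffding's inequality, fast square matrix multiplication, and polynomial-time robust estimation of a *dense* Gaussian mean. The last involves no sparsity and needs more samples than dimensions. We call it once, on $\mathrm{poly}(k^q/\epsilon^q)$ coordinates. Everything else is proved here, including the correlation search.

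### 1.2 Overview of Techniques

**Passing to signs.** The coordinatewise signs of a clean sample are independent, and they are uniform outside the support of $\mu$. We examine them through *tests* $\pm y_i$ and $\pm y_iy_j$. Tests are bounded even on outliers, and $y_i^2=1$. The data therefore need no centering, normalization or truncation.

**One test at a time.** When a test has weighted average at least $\tau=(\epsilon/k)^q$, we take a multiplicative weights step and permanently set its coordinates aside. Successive tests then use disjoint coordinates. At most $k$ of them meet the support of $\mu$, and any fixed list of the others gives independent fair coins on clean data. Hoeffding's inequality and a potential function bound the number of steps.

**Searching without a promise.** We only need to find *some* test of average at least $\tau$ whenever one of average at least $\rho=\epsilon/k$ exists. We split the pairs into blocks, score each block as Valiant does, and search the top block. A false positive in Valiant's sense is a valid answer for us, so the number of weak correlations is irrelevant.

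The table compares the two proofs.

| Ingredient of [Pen24] | Here |
|---|---|
| Valiant's theorem (cited) and rounding to Boolean vectors | Lemma 2.3, proved directly |
| Sampling to count weak correlations, and the case analysis on that count | Not needed |
| Preprocessing the diagonal, and showing that filtering preserves it | Not needed |
| Thresholded quadratic scores and the randomized filter theorem (cited) | One potential function, Lemma 3.2 |
| Sparse stability via Hanson–Wright, and the sparse certificate lemma (both cited) | Lemmas 2.2 and 3.3, proved directly |
| Hard thresholding of the final mean (cited) | One call to a dense estimator (cited) |

### 1.3 Related Work

**Robust sparse estimation.** The closest work is [Pen24]. From it we take the use of correlation detection, the thresholds $\rho$ and $\rho^q$, and the insight that many weak correlations expose outliers. Iakovidis and Pensia [IP26] extend that strategy to broader families of distributions. They add a graph search for sparse PCA certificates and retain both filtering and Valiant's theorem. Applying a dense estimator to a small set of coordinates appears in [MCHFH23, DKKPP24] and in the overview of [Pen24]. Lemma 3.3 adapts the usual second-moment certificate argument [DKKLMS16] to signs.

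**Multiplicative weights.** Regret bounds were used to simplify dense robust estimation in [HLZ20, ZJS22]. Our update is a variant of capped multiplicative weights, analyzed by the standard relative entropy potential [HW01, WK08]. Our contribution is to run it on disjoint sign tests and to output the coordinates that it uses.

**Fast correlation detection.** The powering and aggregation in Lemma 2.3 are due to Valiant [Val15]. See [KKK18] for a faster algorithm, and [Alm19] for a simplified treatment that also searches only the best block.

## 2 Preliminaries

**Notation.** Logarithms are natural, $d\ge2$, and $\lesssim$ hides absolute constants. We write $x_H$ for the restriction of $x$ to $H\subseteq[d]$. Arithmetic operations have unit cost, so two $N\times N$ matrices can be multiplied in time $O(N^{2.38})$ [CW90].

We use Hoeffding's inequality in the following form. If $X=\sum_ic_iX_i$ with independent $X_i\in[-1,1]$ and $\sum_ic_i^2\le\sigma^2$, then for $\lambda\in\mathbb R$ and $t>0$,
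$$\mathbb E\,e^{\lambda(X-\mathbb EX)}\le e^{\lambda^2\sigma^2/2},\qquad \Pr[X-\mathbb EX>t]\le e^{-t^2/(2\sigma^2)}.$$

**Theorem 2.1 (Dense Estimation; [DM22, Fact 1 and Theorem 2], see also [DHL19]).** *Let $\epsilon$ be below a small absolute constant, $h\ge2$, $\beta\in(0,1/2)$, and $n\ge C(h+\log(1/\beta))$ for a large absolute constant $C$. Given an $\epsilon$-corrupted set of $n$ samples from $\mathcal N(\nu,\mathbf I_h)$, one can compute $\widehat\nu$ in time $\mathrm{poly}(n,1/\epsilon)$ such that, with probability at least $1-\beta$,*
$$\|\widehat\nu-\nu\|_2\lesssim\epsilon\sqrt{\log(1/\epsilon)}+\sqrt{(h+\log(1/\beta))/n}.$$

### 2.1 Deterministic Conditions on Inliers

Set
$$\rho=\frac\epsilon k,\qquad\tau=\rho^q,\qquad L=\log\frac e\epsilon,\qquad\eta=\frac\tau{8\epsilon},\qquad R=\Big\lceil\frac{4L}{\eta^2}\Big\rceil.$$
Until Section 3.4, assume that $\epsilon$ is sufficiently small, that $n\ge512\tau^{-2}\log d$, and that $m=\epsilon n$ is an integer. Then $\eta k\le1/8$, $R\ge256k$, $m\ge10k$, and $\binom nm\le e^{mL}$.

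Let $z_1,\dots,z_n\in\{\pm1\}^d$ be the coordinatewise signs of the clean samples, and $y_1,\dots,y_n$ those of the corrupted samples, with $\mathrm{sgn}(0)=1$. There is a set $B\subseteq[n]$ of size exactly $m$ such that $y_a=z_a$ for all $a\notin B$.

Let $J$ be the support of $\mu$, let $z$ be distributed as $z_1$, and put $\theta=\mathbb Ez$. Then
$$|\theta_i|=\Pr\big[|\mathcal N(0,1)|\le|\mu_i|\big]\ge\tfrac12\min(1,|\mu_i|),\tag{1}$$
by concavity in $|\mu_i|$. In particular, $\theta$ has support $J$. For nonempty $U\subseteq J$, define
$$r_U=\|\theta_U\|_2,\qquad g_U(y)=\langle\theta_U,y_U\rangle/r_U,$$
so that $\mathbb Eg_U(z)=r_U$.

A **test** is a function $\pm y_i$ or $\pm y_iy_j$, with $i\ne j$, of a point $y\in\{\pm1\}^d$. There are $d^2+d\le d^3$ tests. A test is **null** if it uses no coordinate of $J$.

**Lemma 2.2 (Concentration).** *With probability at least $0.97$, the following hold simultaneously for all $A\subseteq[n]$ of size $m$.*

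1. *Every test $f$ satisfies $\big|\frac1n\sum_af(z_a)-\mathbb Ef(z)\big|\le\rho$.*
2. *Every nonempty $U\subseteq J$ satisfies $\sum_{a\in A}(g_U(z_a)-r_U)^2\le12mL$.*
3. *If $F$ is a sum of $R$ null tests on pairwise disjoint sets of coordinates, then $\sum_{a\notin A}F(z_a)\le2\eta mR$.*

*Proof.* Part 1 fails with probability at most $2d^3e^{-n\rho^2/2}\le0.01$.

For part 2, let $X=g_U(z)-r_U$. Averaging $\mathbb Ee^{\lambda X}\le e^{\lambda^2/2}$ over $\lambda\sim\mathcal N(0,1/2)$ gives $\mathbb Ee^{X^2/4}\le\sqrt2$. By Markov's inequality, a fixed pair $(U,A)$ fails with probability at most $2^{m/2}e^{-3mL}$. There are at most $2^ke^{mL}$ pairs, so the total is at most $(2^{3/2}e^{-2})^m\le0.01$.

For part 3, fix $F$. Its $R$ tests, evaluated at $z_1,\dots,z_n$, give $nR$ independent uniform signs. Hence
$$\Pr\Big[\sum_{a=1}^nF(z_a)>\eta mR\Big]\le e^{-\epsilon\eta^2mR/2},$$
$$\Pr\Big[\exists A:\ \sum_{a\in A}F(z_a)<-\eta mR\Big]\le e^{mL-\eta^2mR/2}\le e^{-\eta^2mR/4}.$$
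Both bounds are at most $e^{-\epsilon\eta^2mR/2}=e^{-\tau^2nR/128}\le d^{-4R}$. If neither event occurs, $F$ satisfies the claim. There are at most $d^{3R}$ choices of $F$, so part 3 fails with probability at most $2d^{-R}\le0.01$. ∎

### 2.2 Finding One Correlation in Subquadratic Time

**Lemma 2.3 (Search).** *Let $I\subseteq[d]$, let $\beta\in(0,1/2)$, and let $P$ be any distribution on $\{\pm1\}^I$, given as $n$ weighted points. There is an algorithm* Find *that returns either a test $f$ on $I$ with $\mathbb E_Pf\ge\tau$, or $\perp$. If some test has $\mathbb E_Pf\ge\rho$, it returns $\perp$ with probability at most $\beta$. Its runtime is $d^{1.62+1/q}\,\mathrm{poly}(n,\log d,1/\tau)\log(1/\beta)$.*

*Proof.* If $q\le2$, check every test. Otherwise, split $I$ into $O(d^{0.69})$ groups of size at most $b=\lceil d^{0.31}\rceil$. Check all tests that lie within a single group, in time $O(dbn)$. It remains to search the *blocks* $G\times G'$, for distinct groups $G,G'$, of the matrix $\mathbf M=\mathbb E_P[yy^\top]$.

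*One trial.* Put $\ell=2\log(48d^2)$. Let $p$ be the least integer with $(\rho/\tau)^p\ge8b\ell$, and let $D=\lceil\ell\tau^{-2p}\rceil$. Draw independent vectors $\xi^1,\dots,\xi^D$, each the coordinatewise product of $p$ independent samples from $P$. Then
$$\widehat M_{ij}=\frac1D\sum_{t=1}^D\xi^t_i\xi^t_j\qquad\text{has mean }(M_{ij})^p.$$
Draw independent uniform signs $s_i$ for $i\in I$, and give each block the score
$$Z_{GG'}=\sum_{i\in G}s_i\sum_{j\in G'}s_j\widehat M_{ij}.$$
Check every test in the block with the largest $|Z_{GG'}|$, and return one with $\mathbb E_Pf\ge\tau$ if there is one.

*Correctness.* Call a block *quiet* if all its entries satisfy $|M_{ij}|<\tau$. Apply Hoeffding's inequality three times in succession: over the $\xi^t$, then over the signs in $G'$, then over the signs in $G$. This gives:

- $|\widehat M_{ij}-(M_{ij})^p|\le\tau^p$ for all $i,j$;
- $\big|\sum_{j\in G'}s_j\widehat M_{ij}\big|\le2\tau^p\sqrt{b\ell}$ for every row $i$ of every quiet block $G\times G'$;
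- $|Z_{GG'}|\le2\tau^pb\ell\le\rho^p/4$ for every quiet block.

Each line consists of at most $d^2$ inequalities, so all hold except with probability $3d^2\cdot2e^{-\ell/2}=1/8$.

Suppose that $|M_{ij}|\ge\rho$ for some $(i,j)$ in a block $G\times G'$. Fix all randomness except $s_i,s_j$. The average of $s_is_jZ_{GG'}$ over their four values is $\widehat M_{ij}$, so $|Z_{GG'}|\ge|\widehat M_{ij}|$ with probability at least $1/4$. Thus, with probability at least $1/8$, the three lines above hold and $|Z_{GG'}|\ge\rho^p-\tau^p>\rho^p/4$. The top block is then not quiet, and the trial succeeds. Run $O(\log(1/\beta))$ trials, and return $\perp$ if all fail.

*Runtime.* Since $\rho/\tau=\tau^{-(q-1)/q}$, the minimality of $p$ gives $p=O(\log d)$ and $\tau^{-(p-1)}\le(8b\ell)^{q/(q-1)}$. For $q\ge3$ we have $0.62q/(q-1)\le0.62+1/q$, so
$$D\le d^{0.62+1/q}\,\mathrm{poly}(\log d,1/\tau).$$
We never form $\widehat{\mathbf M}$. Instead we compute $Q_{G,t}=\sum_{i\in G}s_i\xi^t_i$ in time $O(Dp(d+n))$, and read the scores from $\mathbf Q\mathbf Q^\top/D$. Cutting $\mathbf Q$ into squares of side $\lceil d^{0.62}\rceil$ reduces this product to $O(d^{0.14}\lceil D/d^{0.62}\rceil)$ square products. Each costs $O(d^{0.62\cdot2.38})=O(d^{1.48})$. Searching the top block costs $O(b^2n)$. All of these are within the stated bound. ∎

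## 3 Robust Sparse Mean Estimation in Subquadratic Time

The main step is to find a few coordinates outside which $\mu$ is negligible.

**Theorem 3.1 (Support Screening).** *In the setting of Section 2.1, Algorithm 1 returns a set $H\subseteq[d]$ of size at most $4R$, with the following guarantees.*

- *(Error) With probability at least $0.96$, $\|\mu_{[d]\setminus H}\|_2\lesssim\epsilon\sqrt L$.*
- *(Runtime) It takes time $d^{1.62+1/q}\,\mathrm{poly}(n)$.*

The number $u_a$ below is the amount of weight removed from sample $a$.

> **Algorithm 1 (Screening)**
>
> Start with $H=\emptyset$ and $u_a=\epsilon$ for all $a\in[n]$. Repeat at most $2R$ times:
>
> 1. Let $P$ give $y_a$ probability proportional to $1-u_a$. Run Find on $P$ restricted to $[d]\setminus H$, with $\beta=1/(200R)$. If it returns $\perp$, leave the loop.
> 2. Add the one or two coordinates of the returned test $f$ to $H$.
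> 3. Set $u_a\leftarrow\min\{1,\ u_a(1+\eta f(y_a))\}$ for all $a$. If now $\sum_au_a>m$, rescale $u$ to have sum $m$.
>
> Return $H$.

At the start of every round, $u\in(0,1]^n$ and $\sum_au_a\le m$.

**Organization.** Section 3.1 shows that the loop ends with $\perp$, and Section 3.2 shows that little of $\mu$ is then left outside $H$. Sections 3.3 and 3.4 deduce the two theorems.

### 3.1 Bounding the Number of Rounds

**Lemma 3.2 (Termination).** *If part 3 of Lemma 2.2 holds, then some call to* Find *returns $\perp$.*

*Proof.* Consider the potential
$$\Phi(u)=\sum_{a=1}^nu_a-\sum_{a\in B}\log u_a.$$
It is always positive and starts at $mL$. Capping at $1$ does not increase it, because $x$ and $x-\log x$ are increasing on $[1,\infty)$. Rescaling from sum $s>m$ to sum $m$ changes it by $m-s+m\log(s/m)\le0$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, a round with test $f$ therefore changes $\Phi$ by at most
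$$\eta\Big(\sum_au_af(y_a)-\sum_{a\in B}f(y_a)\Big)+\eta^2m.\tag{2}$$

We bound (2) in two ways. It is at most $3\eta m$, since $|f|=1$. Also, the expression in parentheses equals
$$\sum_{a\notin B}f(z_a)-\sum_a(1-u_a)f(y_a),$$
and the last sum is at least $\tau(n-m)\ge\tau n/2=4\eta m$. So (2) is also at most $\eta\sum_{a\notin B}f(z_a)-3\eta^2m$.

Suppose that all $2R$ calls return tests. These use disjoint coordinates, so at most $k\le R$ of them are not null. Sum the changes in $\Phi$ up to and including the $R$-th null test, using the second bound for null tests and the first for the others. Part 3 of Lemma 2.2, with $A=B$, gives
$$0<\Phi\le mL+3\eta mk+2\eta^2mR-3\eta^2mR\le m\big(L+\tfrac38-4L\big)<0,$$
a contradiction. ∎

### 3.2 Certificate Lemma

**Lemma 3.3 (Certificate).** *Assume parts 1 and 2 of Lemma 2.2. Let $u\in[0,1]^n$ have sum at most $m$, and let $P$ give $y_a$ probability proportional to $w_a=1-u_a$. If $U\subseteq J$ and every test on $U$ has $\mathbb E_Pf\le\rho$, then $\|\mu_U\|_2\lesssim\epsilon\sqrt L$.*

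*Proof.* Assume $U\ne\emptyset$, and write $r=r_U$, $g=g_U$ and $v=\theta_U/r$. On the cube,
$$g(y)=\sum_iv_iy_i,\qquad g(y)^2=1+\sum_{i\ne j}v_iv_jy_iy_j.$$
In each expansion, the absolute coefficients of the tests sum to at most $k$. Also $\mathbb Eg(z)=r$, and $\mathbb Eg(z)^2\ge1$ because $v_i\theta_i\ge0$. As $k\rho=\epsilon$, the hypothesis on $P$ and part 1 give
$$\begin{aligned}\sum_aw_ag(y_a)&\le m,&\qquad\sum_aw_ag(y_a)^2&\le n+m,\\ \sum_ag(z_a)&\ge rn-m,&\sum_ag(z_a)^2&\ge n-m.\end{aligned}\tag{3}$$

Let $c_a=1$ for $a\in B$ and $c_a=u_a$ otherwise. Then $c\in[0,1]^n$ has sum at most $2m$, and every function $\phi$ satisfies
$$\sum_aw_a\phi(y_a)=\sum_a\phi(z_a)-\sum_ac_a\phi(z_a)+\sum_{a\in B}w_a\phi(y_a).\tag{4}$$
Put $K=2r^2+24L$. By part 2, any $m$ of the numbers $g(z_a)^2$ sum to at most $mK$. Hence $\sum_ac_ag(z_a)^2\le2mK$. Taking $\phi=g^2$ in (4) and using (3), we get
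$$\sum_{a\in B}w_ag(y_a)^2\le2m+2mK\le4mK.$$

Now take $\phi=g$. By Cauchy–Schwarz, each of the last two sums in (4) has absolute value at most $2m\sqrt K$. So (3) yields
$$r\le2\epsilon+4\epsilon\sqrt K\le2\epsilon+6\epsilon r+20\epsilon\sqrt L.$$
For small $\epsilon$, this implies $r\le44\epsilon\sqrt L<1/2$. By (1), every $i\in U$ then has $|\mu_i|\le2|\theta_i|$, so $\|\mu_U\|_2\le2r$. ∎

### 3.3 Proof of Theorem 3.1

There are at most $2R$ rounds, and each adds at most two coordinates. The runtime follows from Lemma 2.3, since $R$, $1/\tau$ and $\log d$ are all $O(n)$.

With probability at least $0.96$, the conclusions of Lemma 2.2 hold and no call to Find returns $\perp$ while a test of average at least $\rho$ is available. By Lemma 3.2, the last call returns $\perp$. Thus every test on $[d]\setminus H$ has $\mathbb E_Pf<\rho$ for the final $P$. Apply Lemma 3.3 with $U=J\setminus H$. ∎

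### 3.4 Proof of Theorem 1.3

We first fix the sample size. Keep a uniformly random subset of $n_0=\lceil512(k/\epsilon)^{2q}\log d\rceil$ samples. Their clean counterparts are i.i.d. By Markov's inequality, at most $m=\lceil100\epsilon n_0\rceil$ of them are corrupted, except with probability $0.02$. Replace $n$ by $n_0$ and $\epsilon$ by $m/n_0\in[100\epsilon,101\epsilon]$. This changes the target error by a constant factor and puts us in the setting of Section 2.1.

Run Algorithm 1, and enlarge $H$ arbitrarily to size $h=\min(d,4R)$. Let $\widehat\mu_H$ be the output of Theorem 2.1 on the real-valued samples restricted to $H$, with $\beta=0.01d^{-h}$. Set $\widehat\mu$ to zero outside $H$. We have
$$\frac{h+\log(1/\beta)}n\lesssim\frac{R\log d}n\lesssim\frac{\epsilon^2L\log d}{\tau^2n}\le\epsilon^2L.$$
So, for small $\epsilon_0$, Theorem 2.1 applies to any *fixed* set of $h$ coordinates and has error $O(\epsilon\sqrt L)$ there. By a union bound, with probability at least $0.99$ it would succeed on all of the at most $d^h$ such sets. In particular, it succeeds on the data-dependent set $H$.

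Combining this with Theorem 3.1, with probability at least $1-0.02-0.01-0.04>0.9$,
$$\|\widehat\mu-\mu\|_2\le\|\widehat\mu_H-\mu_H\|_2+\|\mu_{[d]\setminus H}\|_2\lesssim\epsilon\sqrt{\log(1/\epsilon)}.$$
The total time is $d^{1.62+1/q}\,\mathrm{poly}(n_0)$, as required. ∎

## 4 Discussion

The proof uses the two features that define the problem: the mean is sparse and the clean coordinates are independent. It does not recover the additional results of [Pen24] on arbitrary stable sets and on sparse PCA, or the distribution families of [IP26].

Only Lemma 2.3 takes time superlinear in $d$, so any faster solution to that search problem immediately gives a faster estimator. We do not know whether nearly linear time is possible.

## References

- **[Alm19]** J. Alman. An illuminating algorithm for the light bulb problem. *SOSA*, 2019.
- **[BDLS17]** S. Balakrishnan, S. S. Du, J. Li, A. Singh. Computationally efficient robust sparse estimation in high dimensions. *COLT*, 2017.
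- **[CW90]** D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Computation*, 1990.
- **[DHL19]** Y. Dong, S. B. Hopkins, J. Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. *NeurIPS*, 2019.
- **[DKKLMS16]** I. Diakonikolas, G. Kamath, D. M. Kane, J. Li, A. Moitra, A. Stewart. Robust estimators in high dimensions without the computational intractability. *FOCS*, 2016.
- **[DKKPP24]** I. Diakonikolas, D. M. Kane, S. Karmalkar, A. Pensia, T. Pittas. Robust sparse estimation for Gaussians with optimal error under Huber contamination. arXiv:2403.10416, 2024.
- **[DKKPS19]** I. Diakonikolas, D. M. Kane, S. Karmalkar, E. Price, A. Stewart. Outlier-robust high-dimensional sparse estimation via iterative filtering. *NeurIPS*, 2019.
- **[DM22]** A. S. Dalalyan, A. Minasyan. All-in-one robust estimator of the Gaussian mean. *Annals of Statistics*, 2022. arXiv:2002.01432.
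- **[HLZ20]** S. B. Hopkins, J. Li, F. Zhang. Robust and heavy-tailed mean estimation made simple, via regret minimization. *NeurIPS*, 2020.
- **[HW01]** M. Herbster, M. K. Warmuth. Tracking the best linear predictor. *JMLR*, 2001.
- **[IP26]** G. Iakovidis, A. Pensia. Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701, 2026.
- **[KKK18]** M. Karppa, P. Kaski, J. Kohonen. A faster subquadratic algorithm for finding outlier correlations. *ACM Trans. Algorithms*, 2018.
- **[MCHFH23]** J. Ma, R. R. Chen, Y. He, S. Fattahi, W. Hu. Sparse mean estimation in adversarial settings via incremental learning. arXiv:2305.15276, 2023.
- **[Pen24]** A. Pensia. A sub-quadratic time algorithm for robust sparse mean estimation. *ICML*, 2024. arXiv:2403.04726.
- **[Val15]** G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM*, 2015.
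- **[WK08]** M. K. Warmuth, D. Kuzmin. Randomized online PCA algorithms with regret bounds that are logarithmic in the dimension. *JMLR*, 2008.
- **[ZJS22]** B. Zhu, J. Jiao, J. Steinhardt. Robust estimation via generalized quasi-gradients. *Information and Inference*, 2022.
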